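\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{prb}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\pQ}{{}^p\QQ^H}
\newcommand{\into}{\hookrightarrow}
\newcommand{\fin}{\hfill\ensuremath{\diamond}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\ih}{ih}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\Spec}{Spec}

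\numberwithin{equation}{subsection}

\begin{document}

\title{Weight filtrations on torus embeddings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be the inclusion of the dense torus into a normal affine
toric variety with a fixed point. Reichelt and Walther determined the
graded pieces of the weight filtration on the direct image of the
constant Hodge module under $\varphi$. They are sums of Tate twisted
intersection complexes of orbit closures, and the multiplicities are
intersection Betti numbers of the dual toric varieties. This gives the
composition factors of the associated GKZ-system.

We give a short proof of their theorem. Sorting by orbits yields one
linear relation on the toric variety and one on its dual, and the two
have the same coefficients. By induction, the errors in the expected
formulas for $\varphi_*$ and $\varphi_!$ are then equal. They have no
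weight in common, so both vanish. The proof uses only Saito's formalism,
elementary sheaf theory and the orbit structure of toric varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weights and the Decomposition Theorem}

The Decomposition Theorem of Beilinson, Bernstein, Deligne and Gabber
\cite{BBD} splits the direct image of an intersection complex under a
proper map into shifted intersection complexes. It rests on purity, which
is lost under open embeddings. What survives is Saito's weight filtration
\cite{Sai90}, whose graded pieces still split. The general theory does
not say what the summands are.

\subsection{Open tori}

Let $A$ be an integer $d\times n$ matrix with columns
$\mathbf a_1,\ldots,\mathbf a_n$, and consider
\[
h\colon T=(\CC^*)^d\longrightarrow\CC^n,\qquad
t\mapsto(t^{\mathbf a_1},\ldots,t^{\mathbf a_n}).
\]
The constant Hodge module $\pQ_T$ is pure of weight $d$.

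\begin{prb}
Which simple Hodge modules occur in $\gr^W_{d+e}h_*\pQ_T$, and how often?
\end{prb}

Reichelt and Walther raised this question and answered it for pointed,
saturated $A$ with $\ZZ A=\ZZ^d$ in \cite[Thm.~3.17]{RW}. The closure $X$
of $h(T)$ has one orbit closure $X_\tau$, of dimension $d_\tau$, for each
face $\tau$ of the cone $\sigma=\RR_{\geq0}A$. Their answer is
\[
\gr^W_{d+e}h_*\pQ_T\simeq
\bigoplus_\tau \IH_c^{d-d_\tau+e}(Y_{\sigma/\tau})\otimes\IC_{X_\tau},
\]
where $Y_{\sigma/\tau}$ is the affine toric variety dual to the normal
slice of $X$ along the orbit of $\tau$.

\subsection{Results and techniques}

We reprove this result in full as Theorem~\ref{thm-main}. The argument
takes place in the Grothendieck group of mixed Hodge modules, where $q$
denotes the Tate twist $(-1)$. Write $\varphi$ for the inclusion $T\into X$.

\begin{enumerate}
\item The direct image $\varphi_*\pQ_T$ is a linear combination of the
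  extensions by zero from the orbits of $X$. The coefficient of a face
  $\gamma$ is $(q-1)^{d-d_\gamma}$, because the torus \emph{normal} to
  its orbit has dimension $d-d_\gamma$.
\item The class of $\IH_c(Y_{\sigma/\tau})$ is a linear combination of
  those of the $\IH(Y_{\gamma/\tau})$. The coefficient is again
  $(q-1)^{d-d_\gamma}$, because on the dual variety it is the orbit
  \emph{itself} that has dimension $d-d_\gamma$.
\item By induction, the expected formulas for $\varphi_*\pQ_T$ and
  $\varphi_!\pQ_T$ therefore fail by the same class. This class has
  weights $>d$ and also weights $\leq d$, so it is zero.
\end{enumerate}
Steps (1) and (2) are two instances of one lemma.

\subsection{Earlier work}

The proof in \cite{RW} computes the exceptional pullbacks to all orbits
of all quotients $\varphi_*\pQ_T/W_k$ by a doubly indexed recursion. It
solves the recursion as an alternating sum over flags of faces and ordered
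partitions. It then evaluates this sum by Stanley's convolution identity
for $g$-polynomials \cite{Sta92}, drawing on results of Denef--Loeser
\cite{DL}, Fieseler \cite{Fie} and Weber \cite{Web}.

Braden and Lunts had earlier interpreted Stanley's identity as saying that
multiplicities in standard perverse sheaves are intersection Betti numbers
of the dual toric variety \cite{BL05}. They lifted this to a Koszul
duality \cite{Bra07,BL06}; see also \cite[\S4]{Bra06}. That viewpoint
suggests the shortest other proof known to us. One expands each
$\IC_{X_\gamma}$ in the classes of the orbits, with $g$-polynomials as
coefficients \cite{DL,Fie,Sai20,MS}. One inverts the resulting matrix by
Stanley's identity, dualizes, and uses \cite{DL,Fie} a second time to read
the entries on the dual varieties.

The proof below omits both the expansion and the inversion. It never uses
the stalks of the $\IC_{X_\gamma}$, and it needs no $g$-polynomials, no
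flags and no Hard Lefschetz theorem. Stanley's identity comes out as a
consequence.

Our contribution is the direct comparison of (1) with (2); the tools are
known. Step (3) is the uniqueness argument for Kazhdan--Lusztig bases
\cite{KL79}, see also \cite[\S6]{Sta92} and \cite[Thm.~2.2]{Pro}.
Lemma~\ref{lem-orbit} combines the contraction principle of
\cite[Lemma~4.5]{KL80}, also used in \cite{RW}, with an expansion by
orbits as in \cite[\S3]{MS}. Proposition~\ref{prop-Y} is due to
\cite{DL,Fie,Web}, and our proof of it adapts the argument of \cite{KL80}
and \cite[Thm.~3.6]{Pro}. We prove everything that we need from these
sources.

\section{Functors on mixed Hodge modules}

\subsection{Saito's formalism}\label{sec-saito}

For a complex variety $Z$, let $a_Z\colon Z\to pt$ be the constant map and
put $\QQ^H_Z=a_Z^*\QQ^H_{pt}$. If $Z$ is smooth of dimension $m$, then
$\pQ_Z=\QQ^H_Z[m]$ is a pure Hodge module of weight $m$. We use the
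following facts from \cite[\S4]{Sai90}; see also \cite[\S8.3]{HTT}.

\begin{enumerate}
\item[(a)] The category $\MHM(Z)$ is Abelian and of finite length, the
  functors $\gr^W_w$ are exact, and pure objects are semisimple. On a
  point one obtains the graded-polarizable mixed Hodge structures.
\item[(b)] The functors $f_*,f_!,f^*,f^!,\DD$ on $\mathrm D^b\MHM$ lift
  their topological counterparts and satisfy the usual adjunctions. A
  morphism is invertible if it is so on the underlying constructible
  complexes. An open embedding $j$ with closed complement $i$ gives
  exact triangles $j_!j^*\calM\to\calM\to i_*i^*\calM$. If $j$ is
  affine, then $j_!$ and $j_*$ are exact.
\item[(c)] A complex has weights $\leq w$ (resp.\ $\geq w$) if its $k$-th
  cohomology has weights $\leq w+k$ (resp.\ $\geq w+k$) for all $k$. The
  functors $f_!,f^*$ preserve the first condition, and $f_*,f^!$ preserve
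  the second.
\item[(d)] Let $Z$ be irreducible of dimension $m$, and let
  $j\colon U\into Z$ be a smooth dense affine open subset. The image
  $\IC_Z$ of $j_!\pQ_U\to j_*\pQ_U$ is simple and pure of weight $m$, and
  $\DD\IC_Z\simeq\IC_Z(m)$. If $m>0$, its stalks lie in negative degrees.
\end{enumerate}
Let $\IH^k(Z)$ and $\IH_c^k(Z)$ be the $k$-th cohomology of
$a_{Z*}\IC_Z[-m]$ and of $a_{Z!}\IC_Z[-m]$, with dimensions $\ih^k(Z)$
and $\ih^k_c(Z)$. By (d),
\begin{equation}\label{eq-PD}
\IH^k_c(Z)\simeq\IH^{2m-k}(Z)^*(-m).
\end{equation}

\begin{lem}\label{lem-open}
In the situation of \textup{(d)}, the module $j_!\pQ_U$ has weights
$\leq m$, and $j_*\pQ_U/\IC_Z$ has weights $>m$.
\end{lem}

\begin{proof}
By (c), the first claim holds and $W_mj_*\pQ_U$ is pure. Hence
$W_mj_*\pQ_U=\IC_Z\oplus\,\calN$ with $j^*\calN=0$. By adjunction the
inclusion $\calN\to j_*\pQ_U$ is zero, so $\calN=0$.
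\end{proof}

\subsection{Grothendieck groups}\label{sec-K}

Let $K(Z)$ be the Grothendieck group of $\MHM(Z)$. A complex $\calM$ has
the class $[\calM]=\sum_k(-1)^k[\calH^k\calM]$. The external product makes
$K(Z)$ a module over the ring $K(pt)$, and $f_!$ and $f^*$ are
$K(pt)$-linear. Put $q=[\QQ(-1)]$. An $r$-dimensional torus $S$ has
\begin{equation}\label{eq-torus}
[a_{S*}\QQ^H_S]=(1-q)^r\qquad\text{and}\qquad[a_{S!}\QQ^H_S]=(q-1)^r.
\end{equation}

By (a), $K(Z)$ is free on the simple objects, and these are pure. So
$K(Z)$ is graded by weight, with $q$ raising weights by two. For
$\calM\in\MHM(Z)$ the weight $w$ component of $[\calM]$ is
$[\gr^W_w\calM]$. Since $\gr^W_w\calM$ is semisimple, \emph{the class
$[\calM]$ determines every $\gr^W_w\calM$ up to isomorphism.}

\section{Weight filtration on torus embeddings}

\subsection{Basic notions}

\begin{ntn}\label{ntn-A}
Put $\sigma=\RR_{\geq0}A$. As in \cite{RW}, assume that $\ZZ A=\ZZ^d$,
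that $\NN A=\sigma\cap\ZZ^d$, and that $\sigma$ contains no line. For a
face $\tau$ of $\sigma$, let $\tau_\RR$ be its span, $d_\tau$ its
dimension, and $\tau_\ZZ=\tau_\RR\cap\ZZ^d$. Set
\[
T_\tau=\Spec\CC[\tau_\ZZ]\ \subseteq\ X_\tau=\Spec\CC[\tau\cap\ZZ^d].
\]
The $T_\tau$ are the orbits of $T=T_\sigma$ on $X=X_\sigma$, and the
$X_\tau$ are their closures. We write $\varphi_\tau\colon T_\tau\into X$
for the inclusion and $\varphi=\varphi_\sigma$, and we view
$\IC_{X_\tau}$ as a module on $X$. The map $h$ is $\varphi$ followed by a
closed embedding $X\into\CC^n$.\fin
\end{ntn}

Call a normal affine toric variety $Z$ \emph{pointed} if it has a fixed
point $z$, and write $\varphi_Z\colon T_Z\into Z$ for its dense torus.
Such a $Z$ comes from the fan of faces of a full-dimensional strongly
convex cone $C$, rational for a lattice $N$. We recall its local structure
from \cite[\S2.1, \S3.1]{Ful}. Each face $C'$ of $C$ gives an orbit
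$i_O\colon O\into Z$, a torus of dimension $\dim C-\dim C'$. The faces of
$C'$, with the lattice $N\cap\RR C'$, define a pointed toric variety
$Z_O$, the \emph{slice} to $O$. The orbit has an open neighborhood
$Z_O\times O$, in which $O$ is $\{z_O\}\times O$ and $T_Z$ is
$T_{Z_O}\times O$. Here $z_O$ is the fixed point of $Z_O$. The slice to
$\{z\}$ is $Z$ itself.

\begin{lem}\label{lem-orbit}
For pointed $Z$, let $\calF_Z$ stand either for $\varphi_{Z*}\QQ^H_{T_Z}$
throughout, or for $\IC_Z[-\dim Z]$ throughout. Then
$i_O^*\calF_Z\simeq a_O^*\,a_{Z_O*}\calF_{Z_O}$ for every orbit $O$.
Consequently,
\begin{equation}\label{eq-orbit}
[\calF_Z]=\sum_O\,[a_{Z_O*}\calF_{Z_O}]\cdot[i_{O!}\QQ^H_O]
\qquad\text{in }K(Z).
\end{equation}
\end{lem}

\begin{proof}
Pullback along the smooth map $Z_O\times O\to Z_O$ commutes with the $*$-
and $!$-extensions from the dense torus, and is exact up to shift. So on
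$Z_O\times O$ the complex $\calF_Z$ is the pullback of $\calF_{Z_O}$, and
$i_O^*\calF_Z\simeq a_O^*\,i_{z_O}^*\calF_{Z_O}$.

It remains to show that the restriction map
$a_{Z*}\calF_Z\to i_z^*\calF_Z$ is invertible for every pointed $Z$. By
(b) we may check this on the underlying complex $F$. We have just seen
that the cohomology sheaves of $F$ are constant on orbits.

Embed $Z$ in $\CC^r$ by nonconstant monomials $y_1,\ldots,y_r$. Some
one-parameter subgroup acts on them with positive weights
$w_1,\ldots,w_r$. The function
$\rho=\sum_j|y_j|^{1/w_j}\colon Z\to[0,\infty)$ is proper, vanishes only
at $z$, and is homogeneous of degree one under $\RR_{>0}\subseteq\CC^*$.
Thus $Z\smallsetminus\{z\}\simeq\rho^{-1}(1)\times\RR_{>0}$. On this
product, a complex whose cohomology sheaves are constant along the second
factor is a pullback from the first \cite[Prop.~2.7.8]{KS}. By proper base
change, $R\rho_*F$ therefore has constant cohomology sheaves on
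$\RR_{>0}$, and stalk $F_z$ at $0$. A constant sheaf on $\RR_{>0}$,
extended by zero, has no cohomology on $[0,\infty)$. Hence
$R\Gamma(Z,F)=R\Gamma([0,\infty),R\rho_*F)\simeq F_z$.

Finally, the triangles in (b) give
$[\calF_Z]=\sum_O[i_{O!}i_O^*\calF_Z]$, which is \eqref{eq-orbit}.
\end{proof}

\subsection{Two recursions}

We apply the lemma to each of the two choices of $\calF$.

\begin{prop}\label{prop-X}
In $K(X)$, with $\gamma$ running over the faces of $\sigma$,
\[
[\varphi_*\pQ_T]=\sum_\gamma(q-1)^{d-d_\gamma}\,
[\varphi_{\gamma!}\pQ_{T_\gamma}].
\]
\end{prop}

\begin{proof}
The slice to $T_\gamma$ has a dense torus of dimension $d-d_\gamma$. By
\eqref{eq-torus}, its coefficient in \eqref{eq-orbit} is
$(1-q)^{d-d_\gamma}$. Passing from $\QQ^H$ to $\pQ$ multiplies this by
$(-1)^{d-d_\gamma}$.
\end{proof}

For pointed $Z$, define two classes in $K(pt)$ by
\[
P(Z)=\sum_k(-1)^k[\IH^k(Z)],\qquad P_c(Z)=\sum_k(-1)^k[\IH_c^k(Z)].
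\]

\begin{prop}\label{prop-Y}
Let $Z$ be a pointed toric variety of dimension $m$.
\begin{enumerate}
\item $P_c(Z)=\sum_O(q-1)^{\dim O}P(Z_O)$.
\item If $m>0$, then $P(Z)$ has weights $<m$ and $P_c(Z)$ has weights
  $>m$. If $m=0$, both equal $1$.
\item $\IH^k(Z)$ and $\IH^k_c(Z)$ are zero for odd $k$, and are sums of
  copies of $\QQ(-k/2)$ for even $k$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply $a_{Z!}$ to \eqref{eq-orbit} and use \eqref{eq-torus}.

The remaining claims are clear for $m=0$, so let $m>0$.
Lemma~\ref{lem-orbit} for $O=\{z\}$ gives
$a_{Z*}\IC_Z\simeq i_z^*\IC_Z$. By (c) the left side has weights $\geq m$
and the right side has weights $\leq m$. So $\IH^k(Z)$ is pure of weight
$k$, and by (d) it vanishes for $k\geq m$. By \eqref{eq-PD}, $\IH^k_c(Z)$
is pure of weight $k$ and vanishes for $k\leq m$. This proves (2).

For (3), use induction on $m$. In (1) the fixed point contributes $P(Z)$,
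and all other slices have smaller dimension. Hence $P_c(Z)-P(Z)$ lies in
$\ZZ[q]$. By (2) the two terms have no weight in common, so each lies in
$\ZZ[q]$. Their weight $k$ components are $(-1)^k[\IH^k_c(Z)]$ and
$(-1)^k[\IH^k(Z)]$, and semisimplicity gives (3).
\end{proof}

\subsection{Dual cones}

\begin{defn}\label{defn-Y}
For faces $\tau\subseteq\gamma$ of $\sigma$, let $\gamma/\tau$ be the image
of $\gamma$ in $\gamma_\RR/\tau_\RR$. Let $Y_{\gamma/\tau}$ be the toric
variety given by the fan of faces of $\gamma/\tau$ and the lattice
$\gamma_\ZZ/\tau_\ZZ$. It is pointed of dimension $d_\gamma-d_\tau$, and
its coordinate ring is the semigroup ring of the cone dual to
$\gamma/\tau$.\fin
\end{defn}

The faces of $\sigma/\tau$ are the $\gamma/\tau$ with
$\tau\subseteq\gamma\subseteq\sigma$. The corresponding orbit of
$Y_{\sigma/\tau}$ has dimension $d-d_\gamma$ and slice $Y_{\gamma/\tau}$.
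So Proposition~\ref{prop-Y}(1) reads
\begin{equation}\label{eq-Y}
P_c(Y_{\sigma/\tau})=\sum_{\tau\subseteq\gamma\subseteq\sigma}
(q-1)^{d-d_\gamma}\,P(Y_{\gamma/\tau}),
\end{equation}
with the same coefficients as in Proposition~\ref{prop-X}.

\begin{thm}[{Reichelt--Walther \cite[Thm.~3.17]{RW}}]\label{thm-main}
Let $A$ be as in Notation~\ref{ntn-A}. For every $e\in\ZZ$ there is an
isomorphism of Hodge modules
\[
\gr^W_{d+e}\varphi_*\pQ_T\simeq\bigoplus_\tau
L_{(\tau,d+e)}\otimes\IC_{X_\tau},\qquad
L_{(\tau,d+e)}=\IH_c^{d-d_\tau+e}(Y_{\sigma/\tau}),
\]
and likewise for $h_*\pQ_T$. The summand for $\tau$ is the intersection
complex of the constant variation $L_{(\tau,d+e)}\otimes\pQ_{T_\tau}$, of
weight $d+e$. The Hodge structure $L_{(\tau,d+e)}$ is of Hodge--Tate type,
of weight $d+e-d_\tau$ and of dimension
$\ih_c^{d-d_\tau+e}(Y_{\sigma/\tau})$. It is zero unless
$0\leq e\leq d-d_\tau$.
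\end{thm}

\begin{proof}
The claims about $L_{(\tau,d+e)}$ follow from Proposition~\ref{prop-Y} and
\eqref{eq-PD}. We show by induction on $d$ that the two classes
\begin{align*}
\varepsilon_*&=[\varphi_*\pQ_T]-\sum_\tau P_c(Y_{\sigma/\tau})\,[\IC_{X_\tau}],\\
\varepsilon_!&=[\varphi_!\pQ_T]-\sum_\tau P(Y_{\sigma/\tau})\,[\IC_{X_\tau}]
\end{align*}
vanish. This is clear for $d=0$. For a proper face $\gamma$, apply the
inductive hypothesis to the cone $\gamma$ in the lattice $\gamma_\ZZ$ and
push forward from $X_\gamma$ to $X$. This gives
\[
[\varphi_{\gamma!}\pQ_{T_\gamma}]=\sum_{\tau\subseteq\gamma}
P(Y_{\gamma/\tau})\,[\IC_{X_\tau}].
\]
For $\gamma=\sigma$ the same holds with $\varepsilon_!$ added on the right.
Insert these equations into Proposition~\ref{prop-X} and use \eqref{eq-Y}:
\begin{align*}
[\varphi_*\pQ_T]
&=\varepsilon_!+\sum_{\tau\subseteq\gamma\subseteq\sigma}
(q-1)^{d-d_\gamma}P(Y_{\gamma/\tau})\,[\IC_{X_\tau}]\\
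&=\varepsilon_!+\sum_\tau P_c(Y_{\sigma/\tau})\,[\IC_{X_\tau}].
\end{align*}
Thus $\varepsilon_*=\varepsilon_!$.

Now compare weights, using Lemma~\ref{lem-open} and
Proposition~\ref{prop-Y}(2). The class $[\IC_{X_\tau}]$ has weight
$d_\tau$, and $Y_{\sigma/\tau}$ has dimension $d-d_\tau$. So every term of
$\varepsilon_!$ has weights $\leq d$. In $\varepsilon_*$, the difference
$[\varphi_*\pQ_T]-[\IC_X]$ has weights $>d$, and so does each term with
$\tau\neq\sigma$. Hence $\varepsilon_*=\varepsilon_!=0$.

The weight $d+e$ component of the equation $\varepsilon_*=0$ is
\[
[\gr^W_{d+e}\varphi_*\pQ_T]=\sum_\tau[L_{(\tau,d+e)}\otimes\IC_{X_\tau}];
\]
no signs appear, by Proposition~\ref{prop-Y}(3). Semisimple modules with
the same class are isomorphic, which proves the theorem for $\varphi$.
Direct image under the closed embedding $X\into\CC^n$ is exact and
preserves weights, which proves it for $h$.
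\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item \emph{GKZ-systems.} If $\beta\in\ZZ^d$ is not strongly resonant, the
  GKZ-system $M_A^\beta$ is the Fourier--Laplace transform of the
  $\mathcal D$-module underlying $h_*\pQ_T$ \cite{SW}. Its composition
  factors are therefore the transforms of the $\IC_{X_\tau}$, with
  multiplicities $\sum_k\ih^k(Y_{\sigma/\tau})$, as in \cite[\S4.1]{RW}.

\item \emph{Stanley's identity.} For $d>0$, restrict the equation
  $\varepsilon_!=0$ to the fixed point of $X$. By Lemma~\ref{lem-orbit},
  \[
  \sum_\tau(-1)^{d_\tau}P(Y_{\sigma/\tau})\,P(X_\tau)=0.
  \]
  This is the form of Stanley's identity that serves as an input in
  \cite[Lemma~3.16]{RW}.

\item \emph{The multiplicity spaces of \cite{RW}.} Put
  $\calM=\varphi_*\pQ_T$ and let $w\geq d$. In \cite{RW} the coefficients
  on $T_\tau$ in weight $w$ are introduced as
  $\calH^0\varphi_\tau^!(\calM/W_{w-1})$. We check that this module is our
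  $L_{(\tau,w)}\otimes\pQ_{T_\tau}$. The case $\tau=\sigma$ is clear, so
  let $\tau\neq\sigma$.

  By Lemma~\ref{lem-orbit} and Proposition~\ref{prop-Y}(3), the complex
  $\varphi_\tau^*\IC_{X_\gamma}$ is pure of weight $d_\gamma$. By duality,
  so is $\varphi_\tau^!\IC_{X_\gamma}$. As $\varphi_\tau^!\calM=0$,
  Theorem~\ref{thm-main} shows that
  $\varphi_\tau^!(\calM/W_{w-1})\simeq\varphi_\tau^!W_{w-1}\calM[1]$ has
  weights $\leq w$. The last term of the exact sequence
  \[
  0\to\calH^0\varphi_\tau^!\gr^W_w\calM\to
  \calH^0\varphi_\tau^!(\calM/W_{w-1})\to\calH^0\varphi_\tau^!(\calM/W_w)
  \]
  has weights $>w$, so the last map is zero. The first term is
  $L_{(\tau,w)}\otimes\pQ_{T_\tau}$, since
  $\calH^0\varphi_\tau^!\IC_{X_\gamma}=0$ for $\gamma\neq\tau$.

\item \emph{Naturality.} Like the original proof, ours identifies the
  multiplicity spaces with $\IH_c(Y_{\sigma/\tau})$ only up to an
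  unspecified isomorphism. For functorial statements, in a combinatorial
  model of mixed sheaves, see \cite{Bra07,BL06}.
\end{enumerate}

\section*{List of symbols}
\begin{itemize}
\item $T_\tau\subseteq X_\tau$, the orbit of the face $\tau$ and its
  closure, of dimension $d_\tau$;
\item $\varphi_\tau\colon T_\tau\into X$, the inclusion, and
  $\varphi=\varphi_\sigma$;
\item $Z_O$, the slice to an orbit $O$ of a pointed toric variety $Z$;
\item $Y_{\gamma/\tau}$, the toric variety of the fan of faces of
  $\gamma/\tau$;
\item $K(Z)$, the Grothendieck group of $\MHM(Z)$, and $q=[\QQ(-1)]$;
\item $P(Z)$ and $P_c(Z)$, the classes of $\IH^\bullet(Z)$ and
  $\IH_c^\bullet(Z)$ in $K(pt)$.
\end{itemize}

\end{document}
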